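\documentclass[11pt]{article}
\usepackage[sort,numbers]{natbib}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\usepackage[colorlinks=true,allcolors=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\E}{E}
\newcommand{\gbar}{\overline\gamma_2}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the spectral norm bound for high-dimensional realized covariance matrices with jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Koike bounded the spectral norm of the realized covariance matrix of a high-dimensional It\^o semimartingale whose jumps may have infinite activity, using non-commutative $L^p$ theory. We give a short proof based on It\^o's formula, the Golden--Thompson inequality and the inverse of a $2\times2$ block matrix. It yields a stronger bound, with an explicit constant and one logarithmic factor in place of four. An example shows that this factor cannot be dropped.
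\end{abstract}

\section{Introduction}

Let $Z=(Z_t)_{t\in[0,1]}$ be a $d$-dimensional It\^o semimartingale on a stochastic basis $(\Omega,\mathcal F,(\mathcal F_t),P)$, sampled at the times $t_i=i/n$. We study the largest eigenvalue of its realized covariance matrix
\[
[Z,Z]^n_1=\sum_{i=1}^n(\Delta^n_iZ)(\Delta^n_iZ)^\top,\qquad \Delta^n_iZ=Z_{t_i}-Z_{t_{i-1}},
\]
with no restriction on the relative size of $d$ and $n$. When $Z$ is the idiosyncratic part of a factor model for asset prices, this eigenvalue is the noise level against which principal component analysis has to detect the factors. A good bound for it matters most when the factors are weak.

For continuous $Z$, a bound of order $1+d/n$ up to a logarithm is due to Christensen, Nielsen and Podolskij \cite{CNP23}. Koike \cite[Theorem 2.2]{Ko23} reached this order, up to four logarithms, for processes with jumps of arbitrary activity. His proof, the only one we know of, adapts Rudelson's method \cite{Ru99} to the martingale $[Z,Z]^n-[Z,Z]$. It rests on a Burkholder--Gundy inequality for the spectral norm, derived from the UMD property of the Schatten classes and the non-commutative Khintchine inequality in $L^1$. It also needs a dimension-free Rosenthal inequality in continuous time and a separate concentration theorem for the continuous part. The proof below uses none of these.

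We work with the $d\times n$ matrix $\Delta^nZ=(\Delta^n_1Z,\dots,\Delta^n_nZ)$, whose squared norm is $\|[Z,Z]^n_1\|$. If $J$ is the compensated jump part of $Z$, then $\Delta^nJ$ is the final value of a matrix martingale $X$ that fills in its $i$-th column during $(t_{i-1},t_i]$. Koike's hypotheses directly control two of its quadratic variations:
\begin{itemize}
\item the \emph{realized} row variation $\sum\Delta X\Delta X^\top$, which equals $[J,J]$;
\item the \emph{predictable} column variation, that is, the compensator of $\sum\Delta X^\top\Delta X$, which is diagonal with entries of order $d/n$.
\end{itemize}
Our main observation is that these two quantities alone give a sub-Gaussian bound for $\|X_1\|$, with no term for the size of the jumps. The reason is the identity
\begin{equation}\label{eq:identity}
\begin{pmatrix}I+HH^\top&-H\\-H^\top&I\end{pmatrix}^{-1}
=\begin{pmatrix}I&H\\H^\top&I+H^\top H\end{pmatrix},
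\end{equation}
which trades $HH^\top$ in one corner for $H^\top H$ in the other.

The tools surrounding this observation are known. The trace exponential method is due to Ahlswede and Winter \cite{AW02}; for martingales, and for the embedding of rectangular matrices into symmetric ones, see \cite{Ol09,Tr11}. The closest predecessor of our argument is the work of Bacry, Ga\"iffas and Muzy \cite[Proposition A.1]{BGM18}, who combined It\^o's formula with the Golden--Thompson inequality to build supermartingales in continuous time. Bercu and Touati \cite{BT08} and Delyon \cite{De09} obtained sub-Gaussian bounds for scalar martingales by using realized and predictable variations together, and \cite{HRMS20} extends this idea to symmetric matrices. The use of $e^x-1-x$ to reduce the dimensional factor is taken from \cite{HKZ12,Mi17}.

We are not aware of an earlier appearance of the asymmetric inequalities in Lemmas \ref{lem:matrix} and \ref{lem:super}, and the asymmetry is what keeps the proof short. The matrix Freedman and Rosenthal inequalities of \cite{Tr11,BGM18,DM23,PXZ25} involve the predictable variation on both sides. To apply them to $X$, one would first need another matrix inequality to pass from $[J,J]$ to its compensator.

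Section \ref{sec:main} states the results and Section \ref{sec:proof} proves the main bound. The Appendix treats its asymptotic version and, for completeness, the two-sided bound for continuous processes.

\paragraph{Notation}
As in \cite{Ko23}, we take $d\ge3$. The Euclidean and maximum norms of a vector $x=(x^j)$ are $|x|$ and $|x|_\infty$. The spectral and Frobenius norms of a matrix $A$ are $\|A\|$ and $\|A\|_F$. For symmetric matrices, $\lambda_{\max}$ is the largest eigenvalue and $\preceq$ is the positive semidefinite order. Integrals against random measures are written with $\star$, and our stochastic calculus follows \cite{JS}.

\section{Spectral norm bounds with a single logarithmic factor}\label{sec:main}

The model is that of \cite{Ko23}:
\begin{equation}\label{eq:ito}
Z_t=Z_0+\int_0^tb_sds+\int_0^t\sigma_sdW_s+\kappa(\delta)\star(\mu-\nu)_t+\kappa'(\delta)\star\mu_t .
\end{equation}
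Here $W$ is a standard Wiener process in $\mathbb R^{d'}$. The Poisson random measure $\mu$ on $[0,1]\times E$ has intensity $\nu(dt,dz)=dt\,\lambda(dz)$, where $E$ is Polish and $\lambda$ is $\sigma$-finite. The coefficients $b$ and $\sigma$ are progressively measurable, and $\delta=(\delta_1,\dots,\delta_d)^\top$ is a predictable function. Truncation is coordinatewise: $\kappa(x)^j=x^j1_{\{|x^j|\le1\}}$ and $\kappa'(x)=x-\kappa(x)$.

The non-asymptotic bound requires bounded coefficients.
\begin{enumerate}[label={\normalfont[B]}]
\item\label{ass:B} For a constant $\Lambda\ge1$ and Borel functions $\gamma_1,\dots,\gamma_d:E\to[0,\infty)$, the inequalities
\[
|b_s|_\infty^2\le\Lambda,\qquad\|\sigma_s\|^2\le\Lambda,\qquad|\delta_j(s,z)|\wedge1\le\gamma_j(z)
\]
hold identically, and $\gbar:=\max_j\int_E\gamma_j(z)^2\lambda(dz)<\infty$.
\end{enumerate}
Assumption [SH] of \cite{Ko23} consists of \ref{ass:B} and the further condition $\|[Z,Z]_1\|\le\Lambda$. We move the latter inside the probability, which makes localization immediate.

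\begin{theorem}\label{thm:main}
Suppose that \ref{ass:B} holds. For $n\ge1$ and $\alpha\in(0,1)$, put
\[
r=n\wedge(\gbar d),\qquad \ell=\log\frac{3+12r}{\alpha}.
\]
Then
\[
P\left(\|[Z,Z]_1\|\le\Lambda,\quad\|[Z,Z]^n_1\|>120\Lambda\left\{\frac dn+\left(1+\frac dn\gbar\right)\ell\right\}\right)\le\alpha .
\]
\end{theorem}

This contains the main theorem of \cite{Ko23}.

\begin{corollary}[{\cite[Theorem 2.2]{Ko23}}]\label{cor:koike}
Suppose that \ref{ass:B} holds and $\|[Z,Z]_1\|\le\Lambda$. Let $n\ge10$ and $\alpha\in[2/n,2/e^2)$. Then, with probability at least $1-\alpha$,
\[
\|[Z,Z]^n_1\|\le360\Lambda\left\{\frac{d+\log(1/\alpha)}n+\gbar+\log^2(d/\alpha)\left(\frac{d\log n}n\gbar+\log^2n\right)\right\}.
\]
\end{corollary}

Indeed, in this range $\ell\le\log(15n^2/2)\le3\log n$. Theorem \ref{thm:main} therefore gives the bound
\[
360\Lambda\left\{\frac dn+\frac{d\log n}n\gbar+\log n\right\},
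\]
which is smaller because $\log(d/\alpha)\ge1$ and $\log n\ge1$.

For the asymptotic statement, $Z$ and $d$ may vary with $n$. We call an increasing sequence of stopping times $(\tau_m)$ \emph{localizing} if $P(\tau_m=1)\to1$. The next condition is a restatement of Assumption [H] of \cite{Ko23}, with the locally bounded process there replaced by its bounds $K_m$ and the two localizing sequences replaced by their minimum.
\begin{enumerate}[label={\normalfont[H]}]
\item\label{ass:H} We have $\|[Z,Z]_1\|=O_p(\Lambda_n)$ for deterministic $\Lambda_n\ge1$. There are a localizing sequence $(\tau_m)$ and constants $K_m$, none depending on $n$, and Borel functions $\gamma^{(n)}_{m,j}$ such that
\[
|b_s|_\infty^2+\|\sigma_s\|^2\le K_m\Lambda_n,\qquad|\delta_j(s,z)|\wedge1\le\gamma^{(n)}_{m,j}(z)\qquad(0<s\le\tau_m),
\]
and $\sup_n\max_j\int_E\gamma^{(n)}_{m,j}(z)^2\lambda(dz)<\infty$ for each $m$.
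\end{enumerate}

\begin{theorem}\label{thm:local}
Under \ref{ass:H}, as $n\to\infty$,
\[
\|[Z,Z]^n_1\|=O_p\left(\Lambda_n\left(1+\frac dn\right)\log(d\wedge n)\right).
\]
\end{theorem}

This improves \cite[Theorem 2.3]{Ko23} by a factor of at least $\log^2d$. In the application to weak factors in \cite[Section 3]{Ko23}, the estimate $\|[Z,Z]^n_1\|=O_p(\Lambda_nd^\tau)$, $\tau\in(0,1)$, is derived from the condition $d^{1-\tau}\log^2(d)\log(d\wedge n)=O(n)$. By Theorem \ref{thm:local}, it already holds when $d^{1-\tau}\log(d\wedge n)=O(n)$.

\begin{rmk}[Necessity of the logarithm]
The standard example of a diagonal Gaussian matrix (see e.g.\ \cite{BGM18}) can be imitated within \eqref{eq:ito}. Let $d=n$ be a power of $2$, and take an orthonormal basis $v_1,\dots,v_n$ with entries $\pm n^{-1/2}$. Let $\lambda$ be Lebesgue measure on $E=(0,\infty)$, and let $b=0$ and $\sigma=0$. For $a\ge1$, set
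\[
\delta(s,z)=a^{-1/2}v_i1_{\{z\le na\}},\qquad s\in(t_{i-1},t_i].
\]
Then \ref{ass:B} holds with $\gbar=1$. The counts $N_i=\mu((t_{i-1},t_i]\times(0,na])$ are independent Poisson variables of mean $a$, and
\[
\|[Z,Z]_1\|=\max_i\frac{N_i}a,\qquad\|[Z,Z]^n_1\|=\max_i\frac{(N_i-a)^2}a.
\]
As $a\to\infty$ with $n$ fixed, the first quantity tends to $1$ in probability. The second tends in law to the maximum of $n$ independent $\chi^2_1$ variables, which is $(2+o_p(1))\log n$ as $n\to\infty$. If $a=a_n$ grows fast enough, we thus have $\|[Z,Z]_1\|\le2$ and $\|[Z,Z]^n_1\|\ge\log n$ with probability tending to $1$. So the rate in Theorem \ref{thm:local} is attained for $d=n$.
\end{rmk}

\section{Proofs}\label{sec:proof}

For a process $V$ in $\mathbb R^d$, let $\Delta^nV$ be the $d\times n$ matrix with columns $\Delta^n_iV$. Besides basic stochastic calculus, we use three textbook facts.
\begin{enumerate}[label=(F\arabic*)]
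\item\label{f:gt} (Golden--Thompson; \cite[Section IX.3]{Bh97}.) For symmetric matrices $A$ and $B$, we have $\tr e^{A+B}\le\tr(e^Ae^B)$.
\item\label{f:mart} A nonnegative local martingale $L$ with $L_0=1$ satisfies $\E L_1\le1$. Hence $P(L_1>e^u)\le e^{-u}$.
\item\label{f:net} (\cite[Lemma 5.2]{Ve12}.) The unit sphere of $\mathbb R^k$ has a $1/4$-net $\mathcal N_k$ with at most $9^k$ points. Approximating maximizing vectors by net points gives $\|A\|\le2\max_{x\in\mathcal N_d,\,y\in\mathcal N_n}x^\top Ay$ for $A\in\mathbb R^{d\times n}$, and $\|A\|\le2\max_{x\in\mathcal N_d}|x^\top Ax|$ for symmetric $A\in\mathbb R^{d\times d}$.
\end{enumerate}

\subsection{An exponential inequality for rectangular martingales}

To a matrix $H\in\mathbb R^{d\times n}$ we attach the symmetric matrices
\begin{equation}\label{eq:KG}
K=\begin{pmatrix}-HH^\top&H\\H^\top&0\end{pmatrix},\qquad
G=\begin{pmatrix}0&H\\H^\top&H^\top H\end{pmatrix}.
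\end{equation}

\begin{lemma}\label{lem:matrix}
Every symmetric matrix $A$ of size $d+n$ satisfies $\tr e^{A+K}\le\tr e^A+\tr(e^AG)$.
\end{lemma}

\begin{proof}
Let $T=\left(\begin{smallmatrix}I&-H\\0&I\end{smallmatrix}\right)$, so that $T^{-1}=\left(\begin{smallmatrix}I&H\\0&I\end{smallmatrix}\right)$. Then $I-K=TT^\top$ is positive definite, and its inverse is $(T^{-1})^\top T^{-1}=I+G$. This is \eqref{eq:identity}. Since $e^x\le(1-x)^{-1}$ for $x<1$, we get $e^K\preceq I+G$. By \ref{f:gt}, $\tr e^{A+K}\le\tr(e^Ae^K)\le\tr(e^A(I+G))$.
\end{proof}

\begin{lemma}\label{lem:super}
Let $H$ be a bounded predictable function on $\Omega\times[0,1]\times E$ with values in $\mathbb R^{d\times n}$ and with $\E[\|H\|_F^2\star\nu_1]<\infty$. Put
\[
X=H\star(\mu-\nu),\qquad
Y=\begin{pmatrix}-(HH^\top)\star\mu&X\\X^\top&-(H^\top H)\star\nu\end{pmatrix}.
\]
Then $\E\tr e^{Y_1}\le d+n$.
\end{lemma}

\begin{proof}
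Define $K$ and $G$ pointwise by \eqref{eq:KG}. Comparing blocks shows that
\[
Y=G\star(\mu-\nu)+(K-G)\star\mu .
\]
Thus $Y$ has no continuous martingale part, and it jumps by $K$ at the atoms of $\mu$. The smooth function $A\mapsto\tr e^A$ has derivative $B\mapsto\tr(e^AB)$, so It\^o's formula reads
\[
\tr e^{Y_t}=d+n+\tr(e^{Y_-}G)\star(\mu-\nu)_t+\left\{\tr e^{Y_-+K}-\tr e^{Y_-}-\tr(e^{Y_-}G)\right\}\star\mu_t .
\]
The last term is nonpositive by Lemma \ref{lem:matrix}. Hence $\tr e^Y$ lies below a local martingale started at $d+n$. This local martingale is then nonnegative, and \ref{f:mart} applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Write $\Omega_0=\{\|[Z,Z]_1\|\le\Lambda\}$ and $\rho=\Lambda\gbar d/n$. Note that $\ell\ge1$ and $e^{-\ell}\le\alpha/3$. We split $\Delta^nZ$ into four matrices and bound each of them.

\medskip\noindent\textbf{Step 1} (Decomposition).
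Define $\eta$ by $\eta_j=\delta_j1_{\{|\delta_j|\le\sqrt\Lambda\}}$. Since $\Lambda\ge1$, we have $\kappa(\eta)=\kappa(\delta)$, and \ref{ass:B} gives
\begin{equation}\label{eq:eta}
|\eta_j|\le\sqrt\Lambda\,\gamma_j,\qquad|\kappa'(\eta)^j|\le|\eta_j|\gamma_j .
\end{equation}
The second bound holds because $|\eta_j|>1$ forces $\gamma_j\ge1$. By the first,
\[
q_i:=\int_{t_{i-1}}^{t_i}\int_E|\eta|^2\,d\nu\le\rho\qquad(i=1,\dots,n).
\]
In view of \eqref{eq:eta}, we may define
\[
D=\int_0^\cdot b_sds,\qquad M=\int_0^\cdot\sigma_sdW_s,\qquad J=\eta\star(\mu-\nu),\qquad B=\kappa'(\eta)\star\nu,
\]
and \eqref{eq:ito} becomes $Z=Z_0+D+M+J+B+(\delta-\eta)\star\mu$.

On $\Omega_0$ we have $\sum_s\Delta Z_s\Delta Z_s^\top\preceq[Z,Z]_1\preceq\Lambda I$. Every jump of $Z$ then has length at most $\sqrt\Lambda$, so $\delta=\eta$ at every atom of $\mu$. Therefore, almost surely on $\Omega_0$,
\begin{equation}\label{eq:dec}
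\Delta^nZ=\Delta^nD+\Delta^nM+\Delta^nJ+\Delta^nB,\qquad[J,J]_1=(\eta\eta^\top)\star\mu_1\preceq\Lambda I .
\end{equation}

\medskip\noindent\textbf{Step 2} (The jump martingale).
Let $e_1,\dots,e_n$ be the standard basis of $\mathbb R^n$ and let $\theta=\sqrt{4\ell/(\Lambda+\rho)}$. Apply Lemma \ref{lem:super} with $H(s,z)=\theta\eta(s,z)e_i^\top$ for $s\in(t_{i-1},t_i]$. Then
\[
Y_1=\begin{pmatrix}-\theta^2[J,J]_1&\theta\Delta^nJ\\\theta(\Delta^nJ)^\top&-\theta^2\diag(q_1,\dots,q_n)\end{pmatrix}.
\]
Choose unit vectors $x,y$ with $x^\top\Delta^nJ\,y=\|\Delta^nJ\|$, and evaluate the quadratic form of $Y_1$ at the unit vector $(x,y)/\sqrt2$. On $\Omega_0$ this gives
\begin{equation}\label{eq:test}
\lambda_{\max}(Y_1)\ge\theta\|\Delta^nJ\|-\frac{\theta^2}2(\Lambda+\rho)=\theta\|\Delta^nJ\|-2\ell .
\end{equation}
The function $\phi(x)=e^x-1-x$ is nonnegative on $\mathbb R$ and increasing on $[0,\infty)$. By Lemma \ref{lem:super} and the identity $\E\tr[J,J]_1=\E\sum_iq_i$,
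\[
\E\tr\phi(Y_1)\le-\E\tr Y_1=2\theta^2\E\sum_iq_i\le\frac{8\ell n\rho}{\Lambda+\rho}\le8\ell r .
\]
Also $\phi(2\ell)=2e^\ell\sinh\ell-2\ell\ge2\ell(e^\ell-1)$. Markov's inequality now gives
\[
P(\lambda_{\max}(Y_1)>2\ell)\le\frac{4r}{e^\ell-1}\le\frac\alpha3 .
\]
By \eqref{eq:test}, on $\Omega_0$ and outside an event of probability at most $\alpha/3$,
\begin{equation}\label{eq:J}
\|\Delta^nJ\|^2\le(4\ell/\theta)^2=4(\Lambda+\rho)\ell .
\end{equation}

\medskip\noindent\textbf{Step 3} (The finite variation terms).
By \ref{ass:B},
\begin{equation}\label{eq:D}
\|\Delta^nD\|^2\le\|\Delta^nD\|_F^2\le\Lambda d/n .
\end{equation}
To treat $B$, let $g=|\eta|^2/(\Lambda d)$, which takes values in $[0,1]$. By \eqref{eq:eta} and the Cauchy--Schwarz inequality,
\[
\|\Delta^nB\|_F^2\le\sum_{i,j}\frac{\gbar}n\int_{t_{i-1}}^{t_i}\int_E\eta_j^2\,d\nu=\rho\,(g\star\nu_1).
\]
The process $\exp\{(1-e^{-g})\star\nu-g\star\mu\}$ is a local martingale, being the stochastic exponential of $(e^{-g}-1)\star(\mu-\nu)$. Since $1-e^{-g}\ge g/2$, \ref{f:mart} shows that $g\star\nu_1\le2(g\star\mu_1+\ell)$ with probability at least $1-e^{-\ell}$. On $\Omega_0$ we have $g\star\mu_1=\tr[J,J]_1/(\Lambda d)\le1$. So, on $\Omega_0$ and outside an event of probability at most $\alpha/3$,
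\begin{equation}\label{eq:B}
\|\Delta^nB\|^2\le2\rho(1+\ell)\le4\rho\ell .
\end{equation}

\medskip\noindent\textbf{Step 4} (The continuous martingale).
For unit vectors $x\in\mathbb R^d$ and $y\in\mathbb R^n$,
\[
x^\top\Delta^nM\,y=\sum_{i=1}^n\int_{t_{i-1}}^{t_i}y^ix^\top\sigma_sdW_s
\]
is the final value of a continuous martingale $N$ with $\langle N\rangle_1\le\Lambda/n$. For $a>0$, applying \ref{f:mart} to $\exp(cN-c^2\langle N\rangle/2)$ with $c=na/\Lambda$ gives $P(N_1>a)\le e^{-na^2/(2\Lambda)}$. Take $a^2=2\Lambda\{(d+n)\log9+\ell\}/n$ and sum over the at most $9^{d+n}$ pairs in \ref{f:net}. Outside an event of probability at most $e^{-\ell}\le\alpha/3$,
\begin{equation}\label{eq:M}
\|\Delta^nM\|^2\le4a^2\le18\Lambda d/n+26\Lambda\ell .
\end{equation}

Finally, insert \eqref{eq:J}--\eqref{eq:M} into \eqref{eq:dec}. On $\Omega_0$ and outside an event of probability at most $\alpha$,
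\[
\|[Z,Z]^n_1\|=\|\Delta^nZ\|^2\le4\left(19\Lambda\frac dn+30\Lambda\ell+8\rho\ell\right)\le120\left\{\Lambda\frac dn+(\Lambda+\rho)\ell\right\},
\]
which is the asserted bound.\qed

\appendix
\section*{Appendix}

\section{Additional proofs}

\subsection{Proof of Theorem \ref{thm:local}}

Fix $\alpha\in(0,1)$ and choose $m$ with $P(\tau_m<1)\le\alpha$. Then choose $c\ge K_m\vee1$ such that $P(\|[Z,Z]_1\|>c\Lambda_n)\le\alpha$ for all large $n$. The process $Z$ stopped at $\tau_m$ has the form \eqref{eq:ito}, with $b$, $\sigma$ and $\delta$ multiplied by $1_{(0,\tau_m]}$. It satisfies \ref{ass:B} with $\Lambda=c\Lambda_n$ and with $\gbar\le\Gamma$ for some $\Gamma\ge1$ independent of $n$. It also agrees with $Z$ on $\{\tau_m=1\}$. By Theorem \ref{thm:main}, for large $n$ and with probability at least $1-3\alpha$,
\[
\|[Z,Z]^n_1\|\le120c\Lambda_n\left\{\frac dn+\left(1+\Gamma\frac dn\right)\log\frac{15\Gamma(d\wedge n)}\alpha\right\}.
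\]
Since $\alpha$ is arbitrary, the theorem follows.\qed

\subsection{The two-sided bound for continuous processes}

The remaining theorem of \cite[Section 2]{Ko23} was not needed above. It too has a short proof from \ref{f:mart} and \ref{f:net}. The net and the treatment of the drift are as in \cite{Ko23}, while an exponential martingale replaces the moment estimates used there.

\begin{proposition}[{\cite[Theorem 2.1]{Ko23}}]
Suppose that \ref{ass:B} holds and $\mu=0$. For a universal constant $C$ and every $u>0$, with probability at least $1-2e^{-u}$,
\[
\|[Z,Z]^n_1-[Z,Z]_1\|\le C\Lambda\left(\frac{d+u}n+\sqrt{\frac{d+u}n}\right).
\]
\end{proposition}

\begin{proof}
Let $D$ and $M$ be as in Section \ref{sec:proof}. Put $R=[M,M]^n_1-[M,M]_1$, $v=u+d\log9$ and $\eps=1\wedge\sqrt{v/n}$. Fix a unit vector $x$ and let $N=x^\top M$. For $s\in(t_{i-1},t_i]$, set $U_s=N_s-N_{t_{i-1}}$ and $w_s=n(t_i-s)\in[0,1]$, and write $Q=\int_0^1U_s^2ds$.

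Apply It\^o's formula on each interval to $U^2$ and to $wU^2$. The latter vanishes at both endpoints, so
\[
x^\top Rx=2\int_0^1U\,dN,\qquad nQ=2\int_0^1wU\,dN+\int_0^1w\,d\langle N\rangle\le2\int_0^1wU\,dN+\Lambda .
\]
The martingales $L^\pm=2\int_0^\cdot(\eps w\pm1)U\,dN$ therefore satisfy
\[
L^\pm_1\ge\pm x^\top Rx+\eps(nQ-\Lambda),\qquad\langle L^\pm\rangle_1\le16\Lambda Q.
\]
Apply \ref{f:mart} to $\exp(cL^\pm-c^2\langle L^\pm\rangle/2)$ with $c=\eps n/(8\Lambda)$. With probability at least $1-2e^{-v}$, both signs obey $L^\pm_1\le\eps nQ+v/c$, and then
\[
|x^\top Rx|\le\eps\Lambda+\frac{8\Lambda v}{\eps n}\le9\Lambda\left(\frac vn+\sqrt{\frac vn}\right).
\]
By \ref{f:net}, $\|R\|\le18\Lambda(v/n+\sqrt{v/n})$ with probability at least $1-2e^{-u}$. Finally, \eqref{eq:D} and $\|\Delta^nM\|^2\le\Lambda+\|R\|$ give
\[
\|[Z,Z]^n_1-[Z,Z]_1\|\le\|R\|+\|\Delta^nD\|^2+2\|\Delta^nD\|\|\Delta^nM\|\le2\|R\|+2\Lambda\left(\frac dn+\sqrt{\frac dn}\right).\qedhere
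\]
\end{proof}

\end{document}
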